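\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Hor}{\mathcal H}
\newcommand{\Ex}{\mathcal E}

\begin{document}

\begin{center}
{\Large\bf Global obstructions to an on-shell Wick rotation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Lorentzian metric can be Wick rotated on a fixed manifold by deforming it along a unit timelike vectorfield. Baldazzi, Percacci and Skrinjar argued that in the de Sitter and Schwarzschild spacetimes this cannot preserve both the field equations and the symmetries globally, and left the proof open. We prove obstructions that need no assumption on symmetries. In de Sitter space of dimension $d\geq3$, no regular vectorfield preserves the Einstein equations, even to first order in the deformation. The same holds at the inner and cosmological horizons of the Kerr--(anti-)de Sitter family. At a bifurcate event horizon of this family we exclude every continuation through Einstein metrics that does not raise the cosmological constant. In particular, Kruskal and Kerr spacetimes have no Ricci-flat continuation. In four-dimensional de Sitter space we also show that the Euclidean metric is never maximally symmetric, whatever happens along the path.
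\end{abstract}

\section{Wick rotation and the field equations}

In a curved spacetime there is usually no preferred time coordinate to continue to imaginary values. One can instead leave the manifold untouched and continue the metric \cite{CR,Visser}. It is then natural to ask whether solutions of the Lorentzian field equations are turned into solutions of the Euclidean ones.

Baldazzi, Percacci and Skrinjar \cite{BPS} tested four continuations of de Sitter space and two of Schwarzschild spacetime. Each one either violates the field equations or fails to cover the manifold. For de Sitter space they wrote down the equation that a maximally symmetric continuation must satisfy, and conjectured that it has no regular solution. They supported this by linearizing around two singular solutions and separating variables. Here we prove the conjecture, show that the requirement of symmetry can be dropped, and obtain corresponding theorems for black holes, including rotating ones.

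The remainder of this section fixes the definitions and describes the local content of the field equations. Section 2 gives examples that show what can be achieved on part of the manifold. De Sitter space is treated in section 3 and black holes in section 4. Section 5 lists the conclusions and the cases left open. Two curvature calculations are placed in the appendices.

\subsection{Continuing the metric}

Let $g$ be a Lorentzian metric in dimension $d\geq 3$ with $\Ric=\Lambda g$. Let $X$ be a smooth future-directed unit timelike vectorfield, and put $\alpha=-g(X,\cdot)$ and $h=g+\alpha\otimes\alpha$. The continued metrics are
\begin{equation}
g_\sigma=g+(1+\sigma)\,\alpha\otimes\alpha=h+\sigma\,\alpha\otimes\alpha\ ,\qquad \sigma\neq0\ .
\end{equation}
Thus $g_{-1}=g$, while $g_E=g_1$ is Euclidean. Continuing the lapse is the special case in which $X$ is hypersurface-orthogonal.

We say that $X$ is {\it on shell} if $\Ric(g_\sigma)=\Lambda_\sigma g_\sigma$ for every $\sigma\ne0$, with arbitrary constants $\Lambda_\sigma$. We write $\Lambda_E=\Lambda_1$. We say that $X$ is {\it on shell to first order} if
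\begin{equation}\label{first}
\delta\Ric[\gamma]=\Lambda\gamma+\delta\Lambda\, g\ ,\qquad \gamma=\alpha\otimes\alpha\ ,
\end{equation}
for some constant $\delta\Lambda$, where $\delta\Ric$ is the linearized Ricci tensor. The first property implies the second. We never assume that $X$ has any symmetry or falloff.

\subsection{Properties}

Let $K=\frac12\Lie_Xh$, regarded as a tensor on $X^\perp$, and let $\Theta=\tr K$. A dot denotes the derivative along $X$, and $D$ is the projected covariant derivative on $X^\perp$. The following is proved in Appendix A.

\begin{proposition}\label{P1}
On a connected domain, $X$ is on shell as soon as one of the following holds:
\begin{enumerate}
\item[(a)] $g_\sigma$ is Einstein for two values of $\sigma$ other than $-1$;
\item[(b)] $X$ is hypersurface-orthogonal and $g_E$ is Einstein.
\end{enumerate}
If $X$ is on shell, then it is hypersurface-orthogonal, and $\Lambda_\sigma=\beta-\mu/\sigma$ with constants $\beta$ and $\mu=(\Lambda-\Lambda_E)/2$. Moreover
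\begin{equation}\label{split}
\Theta^2-|K|^2=(d-2)\mu\ ,\qquad
\dot\Theta+\Theta^2=(d-1)\mu\ ,\qquad
D_jK_{ij}=D_i\Theta\ .
\end{equation}
\end{proposition}

By (b), when one continues the lapse, our results require the field equations only at the Euclidean endpoint.

\subsection{Other approaches}

The curvature of $g_\sigma$ was studied by Olea \cite{Olea}. Aazami \cite{Aazami} characterized $g_E$ when $g$ has constant curvature and $X$ is geodesic and hypersurface-orthogonal. The complex rotation of the lapse is developed in \cite{BN}. Sorting the Einstein equations by powers of $\sigma$ is closely related to the Carroll expansion \cite{Carroll}.

The same change of metric appears in Einstein-aether theory \cite{Foster}, where it is known that a unit timelike vector invariant under the horizon Killing flow cannot be regular on a bifurcation surface \cite{EJM}. That argument does not apply here, since $X$ need not be invariant. In scalar-tensor theories the change of metric is called disformal. Along radial geodesics it rescales the Schwarzschild mass \cite{BLM}, whereas the analogous transformation of Kerr is not Ricci-flat \cite{Anson}. These works concern particular vectorfields.

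Two of our tools are standard in other settings. One is the linearized Raychaudhuri equation in a gauge that keeps the horizon null \cite{HW}. The other is the examination of a trapped surface at an extremum of a time function \cite{BenDov,BS}.

\section{Regular examples}

Let $d=4$. Choose constants $M,m,\beta,\mu$ with $\beta+\mu=\Lambda$, and set
\[
f=1-\frac{2m}{r}-\frac{\beta r^2}{3}\ ,\qquad v^2=\frac{2(M-m)}{r}+\frac{\mu r^2}{3}\ .
\]
Where $f>0$ and $v$ is real and smooth, take $\alpha=\sqrt f\,dT$ and
\begin{equation}\label{PG}
g_\sigma=\sigma f\,dT^2+\Big(\frac{dr}{\sqrt f}+v\,dT\Big)^2+r^2d\Omega_2^2\ .
\end{equation}
Completing the square gives $g_\sigma=\sigma F_\sigma\,dt^2+dr^2/F_\sigma+r^2d\Omega_2^2$, where $F_\sigma=f+v^2/\sigma$ and $dt=dT+v\,dr/(\sigma F_\sigma\sqrt f)$. This is a Schwarzschild--(anti-)de Sitter metric with parameters
\[
M_\sigma=m-\frac{M-m}{\sigma}\ ,\qquad \Lambda_\sigma=\beta-\frac{\mu}{\sigma}\ .
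\]
Hence $X$ is on shell, and $g$ has mass $M$.

\subsection{Half of de Sitter space}

For $M=m=0$ and $\Lambda=3$ all the metrics (\ref{PG}) have constant curvature. The value $\mu=0$ gives the static continuation of \cite{BPS}, and $\mu=3$ gives the one based on flat slices. The two therefore belong to one continuous family. In particular the second is not locally isolated, contrary to the conclusion of Appendix B of \cite{BPS}. Two copies of the flat patch cover de Sitter space except for one null hypersurface.

\subsection{Half of Kruskal spacetime}

For $m=\beta=\mu=0$ and $v=\sqrt{2M/r}$, (\ref{PG}) is the Painlev\'e--Gullstrand form of the Schwarzschild metric, and we recover the rescaling of the mass found in \cite{BLM}. The vectorfield crosses the future horizon smoothly. Every $g_\sigma$ is Ricci-flat with four Killing vectors, and $g_E$ has mass $-M$. Again two copies cover the manifold except for one null hypersurface.

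Thus the region behind a horizon need not be lost in the continuation. We now show that in both examples the missing hypersurface cannot be filled in by any other choice of $X$.

\section{De Sitter space}

We take the hyperboloid $-z_0^2+z_1^2+\dots+z_d^2=1$.

\subsection{Closed geodesics}

The conjecture of \cite{BPS} is that their equation (3.18),
\begin{equation}\label{conj}
\Lie_Wg-c\,g=\alpha\otimes\alpha\ ,
\end{equation}
has no globally regular solution $(W,X)$ for any constant $c$. This has a short proof. Consider the closed spacelike geodesics
\[
z(s)=(\sinh b\cos s,\ \cosh b\cos s,\ \sin s,\ 0,\dots,0)
\]
with unit tangent $u$. Along them (\ref{conj}) reads $2\frac{d}{ds}g(W,u)-c=\alpha(u)^2$. Hence $\oint\alpha(u)^2ds=-2\pi c$ for every $b$.

The arc on which $|\cos s|\leq1/\cosh b$ has length at least $2/\cosh b$, and it stays in a compact set independent of $b$. On that set $g_E$ dominates a positive multiple $C$ of the Euclidean metric of the coordinates $z$. So on the arc
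\[
1+2\alpha(u)^2=g_E(u,u)\geq C\sin^2\! s\,\cosh^2 b\ .
\]
The integral therefore diverges as $b\to\infty$, which is a contradiction.

\subsection{General result}

Equation (\ref{conj}) implies (\ref{first}), but it also demands that maximal symmetry be preserved. We now exclude (\ref{first}) itself, using only one horizon.

For a spacelike surface of codimension two and a normal vector $Y$, let $\Ex(Y)$ be the expansion along $Y$. We call an embedded null hypersurface $\Hor\cong\mathbb R\times B$, with $B$ compact and without boundary, a {\it horizon of cosmological type} if it has coordinates $(V,x)$ such that:
\begin{itemize}
\item $\ell=\partial_V$ is an affinely parametrized null generator;
\item the metric $q$ of the cuts $V=\mathrm{const}$ does not depend on $V$;
\item the null normal $n$ of the cuts with $g(\ell,n)=-1$ has $\Ex(n)=V\,p(x)$, with $p>0$.
\end{itemize}
In de Sitter space take $z_0=z_d=V$, whose cuts are unit spheres. One finds that $n$ has component $V$ along the radial direction of $(z_1,\dots,z_{d-1})$, so that $p=d-2$.

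\begin{theorem}\label{T1}
Let $\Hor$ be a horizon of cosmological type in an Einstein spacetime, and let $X$ be any unit timelike vectorfield on a neighborhood of $\Hor$. Then
\begin{equation}\label{nec}
(\delta\Ric[\gamma]-\Lambda\gamma)(\ell,\ell)<0\qquad\text{somewhere on }\Hor\ .
\end{equation}
In particular $X$ is not on shell, even to first order. This applies to de Sitter space in every dimension $d\geq3$.
\end{theorem}

\begin{proof}
The tensor $\delta\Ric[\gamma]-\Lambda\gamma$ does not change when $\gamma$ is replaced by $\gamma'=\gamma+\Lie_Wg$. The pullback of $\Lie_Wg$ to $\Hor$ depends only on the values of $W$ on $\Hor$. There we take $W=\psi n+Y$, with $Y$ tangent to the cuts. Since $\ell$ is affine, $(\Lie_Wg)(\ell,\ell)=-2\partial_V\psi$. We choose
\[
\psi(V,x)=\frac12\int_0^V\alpha(\ell)^2\,dV'\ ,
\]
so that $\gamma'(\ell,\ell)=0$. The contribution of $Y$ to $\gamma'(\ell,\partial_a)$ is $q_{ab}\partial_VY^b$. Another integration in $V$ therefore fixes $Y$ so that $\gamma'(\ell,\partial_a)=0$ as well.

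Now $\Hor$ is null, with generator $\ell$, for the metrics $g+\lambda\gamma'$. Its expansion is $\frac\lambda2\partial_V\tr_q\gamma'+O(\lambda^2)$, and its shear and inaffinity are $O(\lambda)$. To first order the Raychaudhuri equation gives
\[
(\delta\Ric[\gamma]-\Lambda\gamma)(\ell,\ell)=\delta\Ric[\gamma'](\ell,\ell)=-\tfrac12\,\partial_V^2\,\tr_q\gamma'\ .
\]
We also have $\frac12\tr_q\gamma'=\frac12|\alpha|_q^2+\psi\,\Ex(n)+\mathrm{div}_qY$, where $|\alpha|_q$ is the norm of the restriction of $\alpha$ to the cut. Integration over $B$ removes the divergence:
\begin{equation}\label{ident}
\int_B(\delta\Ric[\gamma]-\Lambda\gamma)(\ell,\ell)=-I''(V)\ ,\qquad
I(V)=\frac12\int_B|\alpha|_q^2+V\int_Bp\,\psi\ .
\end{equation}
If (\ref{nec}) were false, $I$ would be concave, so $I(V)+I(-V)\leq2I(0)$. Dropping the nonnegative terms $|\alpha|^2_q$ on the left, we would get for all $V>0$
\[
\frac V2\int_Bp\int_{-V}^{V}\alpha(\ell)^2\,dV'\ \leq\ 2I(0)\ .
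\]
But $\alpha(\ell)$ never vanishes, because $X$ is timelike and $\ell$ is null. The left side is thus unbounded, and (\ref{nec}) follows. Finally, (\ref{first}) would make the left side of (\ref{nec}) vanish identically.
\end{proof}

The quantity in (\ref{nec}) is the first-order change of the Ricci tensor contracted twice with a null vector of $g_\sigma$. So the field equations cannot be restored by adding matter that obeys the null energy condition.

\subsection{The Euclidean endpoint}

One might give up all conditions on the intermediate metrics and ask only that $g_E$ be maximally symmetric, which is condition (6) of \cite{BPS} taken literally. The vectorfield may then have vorticity. Appendix B shows that this does not help.

\begin{theorem}\label{T2}
On four-dimensional de Sitter space there is no unit timelike vectorfield for which $g_E$ has constant curvature. Consequently $g_E$ always has fewer than ten Killing vectors.
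\end{theorem}

\section{Schwarzschild and Kerr spacetimes}

We now set $d=4$ and consider the Kerr--(anti-)de Sitter metrics \cite{GP}
\begin{equation}\label{kerr}
g=-\frac{\Delta}{\rho^2}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\varphi\Big)^2+\frac{\rho^2}{\Delta}dr^2+\frac{\rho^2}{\Delta_\theta}d\theta^2
+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\varphi\Big)^2 ,
\end{equation}
where $M>0$, $\rho^2=r^2+a^2\cos^2\theta$ and
\[
\Delta=(r^2+a^2)\Big(1-\frac{\Lambda r^2}{3}\Big)-2Mr\ ,\qquad
\Delta_\theta=1+\frac{\Lambda a^2}{3}\cos^2\theta\ ,\qquad
\Xi=1+\frac{\Lambda a^2}{3}>0\ .
\]

\subsection{Kruskal coordinates}

Let $r_h>0$ be a simple root of $\Delta$. The metric extends analytically to a chart $(U,V,x)$, with $x\in S^2$ and $|UV|$ small, which has the following standard properties \cite{BL,Borthwick}.
\begin{itemize}
\item The vectorfield $V\partial_V-U\partial_U$ is Killing. The hypersurfaces $U=0$ and $V=0$ are null, with future-directed generators $\partial_V$ and $\partial_U$. They meet in the bifurcation sphere $B$.
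\item $r$ is a function of $UV$ with $r(0)=r_h$. The derivative $r'(0)$ has the sign opposite to $\Delta'(r_h)$.
\item For $UV\neq0$, the spheres $S(U,V)$ of constant $U,V$ are the spheres of constant $t,r$.
\end{itemize}
A future-directed timelike $X$ has $X(U)>0$ on $U=0$ and $X(V)>0$ on $V=0$.

The area element of the spheres is $\Xi^{-1}\sin\theta\sqrt{G/\Delta_\theta}$, where $G=\Delta_\theta(r^2+a^2)^2-\Delta a^2\sin^2\theta$. Their normal space is spanned by $\partial_r$ and a vector $\partial_t+\Omega(r,\theta)\partial_\varphi$, whose expansion vanishes. Thus for every normal $Y$
\begin{equation}\label{exp}
\Ex(Y)=P\,Y(r)\ ,\qquad P=\frac{\partial_rG}{2G}\ .
\end{equation}
By continuity this also holds on the horizons.

At $r=r_h$ we have $P>0$. Indeed $G>0$ there, and
\[
\partial_rG=4r\Delta_\theta(r^2+a^2)-\Delta'a^2\sin^2\theta
\]
is an affine function of $\sin^2\theta$ which is positive at the poles. At a root of $\Delta$ one has $\Delta'=r-a^2/r-\Lambda r^3-\Lambda a^2r/3$. Since $-\Lambda a^2<3$, this gives $a^2\Delta'\leq3r^3+2a^2r$. Hence $\partial_rG$ is positive on the equator too.

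\subsection{Inner and cosmological horizons}

On $U=0$, invariance under the Killing flow and smoothness at $V=0$ imply that $\partial_V$ is affine, and that $q$ and $n(U)>0$ are independent of $V$. By (\ref{exp}), $\Ex(n)=P\,r'(0)\,n(U)\,V$. So the horizon is of cosmological type when $\Delta'(r_h)<0$, and Theorem \ref{T1} applies.

\begin{corollary}\label{C1}
If $\Delta'(r_h)<0$, no $X$ defined on a neighborhood of $\{U=0\}$ is on shell to first order. This excludes a global continuation of the maximally extended Kerr spacetime with $0<|a|<M$, and of every metric (\ref{kerr}) extended across a nondegenerate bifurcate inner or cosmological horizon.
\end{corollary}

\subsection{Event horizons}

At an event horizon $p$ is negative and the previous argument gives nothing. We use instead the nonlinear equations (\ref{split}).

\begin{theorem}\label{T3}
Let $\Delta'(r_h)>0$. Let $X$ be defined on a connected open set containing $B$ and an exterior collar $\{U<0<V,\ r<r_h+\epsilon\}$. Then $X$ cannot be on shell with $\Lambda_E\leq\Lambda$. In particular, the Kruskal and subextremal Kerr spacetimes have no continuation through Ricci-flat metrics on such a set.
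\end{theorem}

\begin{proof}
Suppose that $X$ is on shell with $\mu\geq0$. We show that $\Theta$ takes both signs near $B$, and then that it cannot change sign there.

\medskip\noindent{\it Step 1: a time function on cylinders.}
Fix a cylinder $r=\mathrm{const}$ in the collar. The vectorfield
\[
\xi=(r^2+a^2)\partial_t+a\,\Xi\,\partial_\varphi
\]
has norm $-\Delta\rho^2<0$ and is a Killing vector of the cylinder. Write the cylinder as $\mathbb R\times S^2$ with $\xi=\partial_s$. The induced metric is independent of $s$ and $S^2$ is compact. Hence a spacelike vector $u\,\partial_s+y$ satisfies $|u|\leq C|y|$ with a uniform constant.

By Proposition \ref{P1}, $\ker\alpha$ defines a foliation of the cylinder by spacelike surfaces. The bound shows that every path in $S^2$ lifts to the leaves without escaping to infinity. Each leaf is therefore a covering of $S^2$, and so a graph over $S^2$. Label the leaves by the value $\tau$ of $s$ at which they meet one fixed orbit of $\xi$. Then on the whole cylinder $\alpha=N\,d\tau$, with $N>0$.

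\medskip\noindent{\it Step 2: $\Theta$ takes both signs in every neighborhood of $B$.}
Let $S=S(U,V)$ lie in the collar. The part of $X$ tangent to $S$ is $-N\,\mathrm{grad}_S\tau$. At a critical point of $\tau|_S$ the vector $X$ is normal to $S$, and (\ref{exp}) gives
\[
\tr_SK=\tr_S\nabla X=P\,X(r)-N\nabla_S^2\tau\ .
\]
Thus $\tr_SK\leq P\,X(r)$ at a minimum of $\tau|_S$, and $\tr_SK\geq P\,X(r)$ at a maximum.

Fix a small $V>0$ and let $U\to0^-$. The minima accumulate at a point of $S(0,V)$. There $X$ is normal to the sphere and
\[
\tr_SK\leq P\,r'(0)\,V\,X(U)<0\ .
\]
Likewise, fix a small $U<0$ and let $V\to0^+$. The maxima accumulate at a point where $X$ is normal and $\tr_SK\geq P\,r'(0)\,U\,X(V)>0$.

At these points $\tr_SK=\Theta-K(e,e)$, where $e$ is a unit vector orthogonal to $X$ and $S$. The first equation in (\ref{split}) and $\mu\geq0$ imply $|K(e,e)|\leq|K|\leq|\Theta|$. Hence $\Theta<0$ at the first point and $\Theta>0$ at the second.

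If $\mu>0$, then $\Theta^2\geq2\mu$ everywhere and we already have a contradiction. From now on $\mu=0$. Let $Z$ be the zero set of $\Theta$. Since $|K|^2=\Theta^2$, we have $K=0$ on $Z$. Since $\dot\Theta=-\Theta^2$, the set $Z$ is invariant under the flow of $X$.

\medskip\noindent{\it Step 3: on $Z$, the vector $X$ lies in the principal plane.}
At a point of $Z$ expand $|K|^2=\Theta^2$ to second order in a direction $y\perp X$. This gives $|D_yK|^2=(D_y\Theta)^2$. Put $\nu_i=D_i\Theta$. If $\nu=0$, then $DK=0$. Otherwise $D_yK=0$ for all $y\perp\nu$, so that $D_kK_{ij}=\nu_kJ_{ij}$ with $J$ symmetric and $|J|=1$. The last equation in (\ref{split}) says that $J\nu=\nu$. An eigenvalue $1$ exhausts the norm of $J$, so $J=\nu\otimes\nu/|\nu|^2$.

In both cases $D_kK_{ij}$ is totally symmetric. By the Codazzi equation (\ref{R2}), the components of the Riemann tensor with exactly one index along $X$ vanish. The Weyl tensor is then invariant under the reflection in $X^\perp$.

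For $M\neq0$ the Weyl tensor of (\ref{kerr}) is everywhere of type D. Its two principal null directions span a smooth field of timelike planes $\Pi$, generated by $\partial_r$ and $\xi$ away from the horizons \cite{GP}. The reflection must preserve $\Pi$. Since $\Pi$ is not contained in $X^\perp$, it contains $X$.

\medskip\noindent{\it Step 4: near $B$, the set $Z$ has codimension at least two.}
The plane $\Pi^\perp$ is spanned by the orthogonal vectors $\partial_\theta$ and $a\sin^2\theta\,\partial_t+\Xi\,\partial_\varphi$. They commute with $\partial_r$ and $\xi$, and their squared norms are $\rho^2$ times functions of $\theta$. Therefore, for any section $Y$ of $\Pi$ and any $e\in\Pi^\perp$,
\begin{equation}\label{conf}
g(\nabla_eY,e)=\frac{r\,Y(r)}{\rho^2}\,|e|^2\ .
\end{equation}
By continuity this holds on the axis and the horizons too.

Split $X=X'+X''$ along $\Pi$ and $\Pi^\perp$. By Step 3, the section $X''$ of the rank two bundle $\Pi^\perp$ vanishes on $Z$. At a point of $Z$ any $e\in\Pi^\perp$ is orthogonal to $X$, so $\nabla_eX=Ke=0$. Then (\ref{conf}) gives
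\[
g(\nabla_eX'',e)=-\frac{r\,X(r)}{\rho^2}\,|e|^2\ .
\]
If $X(r)\neq0$, the derivative of $X''$ is thus onto $\Pi^\perp$. Near such a point $Z$ is contained in a submanifold of codimension two.

On $B$ we have $X(X(r))=2r'(0)X(U)X(V)\neq0$. Choose a connected neighborhood $\mathcal N$ of $B$ on which $X(X(r))\neq0$. A short flow along $X$ takes any point of $Z\cap\mathcal N$ to a point of $Z$ with $X(r)\neq0$. Since the flow preserves $Z$, the conclusion of the last paragraph holds near every point of $Z\cap\mathcal N$.

A closed set that is locally contained in submanifolds of codimension two does not disconnect $\mathcal N$. So $\Theta$ has a single sign on $\mathcal N\setminus Z$, contradicting Step 2.
\end{proof}

If $\Lambda_E>\Lambda$, the equation $\dot\Theta=3\mu-\Theta^2$ has $\mu<0$. Its solutions blow up within a proper time $\pi/\sqrt{-3\mu}$. This gives a statement with no condition on $\Lambda_E$.

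\begin{corollary}\label{C2}
On a domain as in Theorem \ref{T3}, no $X$ that has an integral curve of infinite proper length is on shell.
\end{corollary}

\section{Discussion}

The conflict found in \cite{BPS} between keeping the manifold and keeping the field equations does not depend on the choice of vectorfield, nor on preserving the Killing vectors. For de Sitter space, and for inner and cosmological horizons, it appears already at first order in $1+\sigma$ and for any change of the cosmological constant. For event horizons it holds whenever $\Lambda_E\leq\Lambda$. This includes $\Lambda_E=\Lambda$, and also $\Lambda_E=-\Lambda$ when $\Lambda\geq0$.

The results also clarify the role of horizons. An on-shell continuation can cross a horizon, as section 2 shows. What fails in de Sitter and Kruskal spacetimes is a continuation that includes the bifurcation sphere together with both its future and its past. In each case it is enough to remove one null hypersurface.

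Besides degenerate horizons, two cases remain open. The first is an event horizon with $\Lambda_E>\Lambda$, where all integral curves of $X$ have uniformly bounded proper length. Corollary \ref{C1} disposes of it when the spacetime also contains a horizon of cosmological type, but not for Schwarzschild or Schwarzschild--anti-de Sitter. The second is a vectorfield with vorticity for which $g_\sigma$ is Einstein only at $\sigma=\pm1$. We have excluded this only for de Sitter space with a maximally symmetric endpoint.

\appendix

\section{Curvature of the continued metrics}

Choose an $h$-orthonormal frame $e_i$ of $X^\perp$, and rotate it along the integral curves of $X$ so that
\[
[X,e_i]=-K_{ij}e_j+A_iX\ ,\qquad [e_i,e_j]=c_{ij}{}^ke_k-2\omega_{ij}X\ .
\]
Here $A$ is the acceleration and $\omega$ the vorticity. None of the coefficients depends on $\sigma$. With $L=K+\sigma\omega$, the Koszul formula for $g_\sigma$ gives
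\begin{align*}
\nabla_XX&=-\sigma A_ie_i\ , & \nabla_Xe_i&=\sigma\omega_{ij}e_j+A_iX\ ,\\
\nabla_{e_i}X&=L_{ij}e_j\ , & \nabla_{e_i}e_j&=\Gamma_{ij}{}^ke_k-\sigma^{-1}L_{ij}X\ .
\end{align*}
The $\Gamma_{ij}{}^k$ are built from the $c_{ij}{}^k$ alone and define $D$. Substituting in $R(Y,Y')=[\nabla_Y,\nabla_{Y'}]-\nabla_{[Y,Y']}$, we obtain
\begin{align}
R(X,e_i)X&=\big(\dot K+K^2+\sigma Q+\sigma^2\omega^2\big)_{ij}\,e_j\ ,\label{R1}\\
R(e_i,e_j)X&=\big[D_iK_{jk}-D_jK_{ik}+\sigma(D_i\omega_{jk}-D_j\omega_{ik}-2\omega_{ij}A_k)\big]e_k\ ,\label{R2}\\
g_\sigma(R(e_i,e_j)e_k,e_l)&=\hat R_{ijkl}+\sigma^{-1}(L_{ik}L_{jl}-L_{jk}L_{il})+2\sigma\,\omega_{ij}\omega_{kl}\ .\label{R3}
\end{align}
Here $Q_{ij}=\dot\omega_{ij}+2(K\omega)_{ij}+D_iA_j+A_iA_j$, and $\hat R$ is independent of $\sigma$. The traces are
\begin{align*}
\Ric_\sigma(X,X)&=-(\dot\Theta+|K|^2)-\sigma\,\tr\,Q+\sigma^2|\omega|^2\ ,\\
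\Ric_\sigma(X,e_j)&=D_iK_{ij}-D_j\Theta+\sigma(D_i\omega_{ji}+2\omega_{ji}A_i)\ ,\\
\Ric_\sigma(e_j,e_k)&=-\sigma^{-1}(\dot K+\Theta K)_{jk}+C_{jk}+2\sigma(\omega^2)_{jk}\ ,
\end{align*}
with $C$ independent of $\sigma$.

\begin{proof}[Proof of Proposition \ref{P1}]
By Schur's lemma, $g_\sigma$ is Einstein if and only if $\Ric_\sigma(X,e_j)=0$ and
\[
\mathcal P_{jk}(\sigma):=\sigma\,\Ric_\sigma(e_j,e_k)-\Ric_\sigma(X,X)\,\delta_{jk}=0\ .
\]
This is a polynomial of degree at most two in $\sigma$. The trace of its leading coefficient is $-(d+1)|\omega|^2$. If there are three roots, as in case (a) or when $X$ is on shell, then $\omega=0$. In case (b), $\omega=0$ by hypothesis.

When $\omega=0$, the polynomial $\mathcal P$ has degree at most one, so two roots make it vanish identically. Also $\Ric_\sigma(X,e_j)$ is then independent of $\sigma$. Hence $X$ is on shell and $D_iK_{ij}=D_j\Theta$.

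The constant $\Lambda_\sigma=\Ric_\sigma(X,X)/\sigma$ equals $\beta-\mu/\sigma$, where $\mu=\dot\Theta+|K|^2$ and $\beta=-\tr\,Q$. Both must therefore be constant. The equation $\mathcal P(0)=0$ reads $\dot K+\Theta K=\mu h$. Its trace is the second equation in (\ref{split}), and subtracting $\dot\Theta+|K|^2=\mu$ gives the first.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Suppose that $g$ and $g_E$ have constant curvatures $1$ and $\kappa$. Put $c=(1-\kappa)/2$ and $\omega_{ij}=\epsilon_{ijk}w_k$, so that $\omega^2=w\otimes w-|w|^2h$. We show that $w=0$.

The left side of (\ref{R1}) equals $e_i$ for $\sigma=-1$ and $-\kappa e_i$ for $\sigma=1$. Hence
\begin{equation}\label{B1}
\dot K+K^2+\omega^2=c\,h\ ,\qquad Q=(c-1)h\ .
\end{equation}
By (\ref{R3}), the sectional curvature of the plane spanned by $e_1,e_2$ is
\[
\hat R_{1221}-\sigma^{-1}(K_{11}K_{22}-K_{12}^2)-3\sigma\omega_{12}^2\ .
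\]
Subtracting its values at $\sigma=\pm1$, for all planes in $X^\perp$, gives an equation for the cofactor matrix of $K$:
\begin{equation}\label{B2}
\mathrm{cof}\,K+3\,w\otimes w=c\,h\ .
\end{equation}
Finally, (\ref{R2}) vanishes for both values of $\sigma$, so $D_i\omega_{jk}-D_j\omega_{ik}=2\omega_{ij}A_k$. This determines $D\omega$ uniquely, because a tensor symmetric in its first two indices and antisymmetric in its last two is zero. The solution is
\begin{equation}\label{B3}
D_iw_j=(A\cdot w)\,\delta_{ij}-2A_iw_j\ .
\end{equation}

Assume that the open set $\{w\neq0\}$ is not empty, and on it let $e=w/|w|$. Since $K$ commutes with its cofactor matrix, (\ref{B2}) shows that $e$ is an eigenvector of $K$. Call its eigenvalue $k_1$ and the other two $k_2,k_3$. Then
\[
k_1k_2=k_1k_3=c\ ,\qquad k_2k_3=c-3|w|^2\ .
\]

\medskip\noindent{\it First possibility: $c\neq0$.}
Then $k_2=k_3=k$, with $k_1k=c$ and $k^2=c-3|w|^2$. Equation (\ref{B1}) gives $\dot k_1=c-k_1^2$ and $\dot k=c-k^2+|w|^2=4|w|^2$. Since $k_1k$ is constant,
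\[
0=k\,(k\dot k_1+k_1\dot k)=ck^2-c^2+4c|w|^2=c\,|w|^2\ ,
\]
which is a contradiction.

\medskip\noindent{\it Second possibility: $c=0$.}
Then $k_2k_3\neq0$, so $k_1=0$. Put $u=A\cdot e$. Equation (\ref{B3}) gives $D_ew=-uw$, that is, $D_ee=0$ and $e(|w|)=-u|w|$. Together with $K(e,e)=0$, this shows that the integral curves of $e$ are spacelike geodesics of $g$.

In de Sitter space such geodesics are closed, so $|A|$ is bounded along each of them, and $|u|\leq|A|$. Hence $|w|$ cannot reach zero in finite length, and the integral curves of $e$ are complete. On the other hand, $\omega e=0$ and $Q(e,e)=-1$ give
\[
e(u)+u^2=-1\ .
\]
Every solution of this equation blows up within a length $\pi$, again a contradiction.

\medskip
Thus $X$ is hypersurface-orthogonal. By Proposition \ref{P1}(b) it is on shell, which Theorem \ref{T1} forbids. The last assertion of the theorem follows because a four-dimensional metric with ten independent Killing vectors has constant curvature. \qed

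\end{document}
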